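\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short martingale proof of exceptional transience\\
for the switch random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prigent and Roberts proved that the dynamical switch random walk escapes to
infinity on a set of times of Hausdorff dimension $1/2$, and that it can do so
at rate $n^\alpha$ for $\alpha<1/2$ but not for $\alpha>1/2$. We give a short
proof of their theorem. The lower bound comes from two applications of optional
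stopping, and both upper bounds come from one union bound.

In a separate final section we show that the dimension is also $1/2$ when
$\alpha=1/2$, a case that they left open.
\end{abstract}

\section{Introduction and results}

A sequence of fair signs can drive a walk on $\mathbb Z$ by telling it, before
each step, whether to turn around. The result is a simple symmetric random walk
in which changing one sign reflects the whole of the later path. Prigent and
Roberts \cite{PR} named it the \emph{switch} random walk and studied what happens
when the signs are continually resampled.

Formally, let $(X_j(t),t\ge0)$, $j\ge1$, be independent right-continuous
processes. Each starts from a uniform element of $\{-1,1\}$, and is replaced by a
fresh uniform sign whenever its own Poisson clock of rate $1$ rings. Set
\[
\xi_k(t)=\prod_{j=1}^k X_j(t)\qquad\text{and}\qquad
Z_n(t)=\sum_{k=1}^n\xi_k(t),
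\]
with $\xi_0(t)=1$ and $Z_0(t)=0$. At any given time $t$ the walk $Z(t)$ is almost
surely recurrent. We are interested in the exceptional sets
\[
\Ecal=\{t\in[0,1]:Z_n(t)\to\infty\},\qquad
\Ecal_\alpha=\Big\{t\in[0,1]:\liminf_{n\to\infty}\frac{Z_n(t)}{n^\alpha}>0\Big\}
\quad(\alpha\ge0).
\]
Our purpose is to give a simple proof of the main result of \cite{PR}. Here and
below, $\dim$ denotes Hausdorff dimension.

\begin{thm}[Prigent and Roberts]\label{main}
Almost surely $\Ecal\neq\emptyset$. If $\alpha\in[0,1/2)$, then
$\dim\Ecal_\alpha=1/2$ almost surely. If $\alpha>1/2$, then
$\Ecal_\alpha=\emptyset$ almost surely.
\end{thm}

Prigent and Roberts asked whether $\Ecal_{1/2}$ is empty. A somewhat longer
argument, which plays no part in our proof of Theorem \ref{main}, gives the
answer.

\begin{thm}\label{critical}
Almost surely $\dim\Ecal_{1/2}=1/2$.
\end{thm}

\section{Background and notation}

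\subsection{Existing literature}

The study of exceptional times for dynamical percolation began with
H\"aggstr\"om, Peres and Steif \cite{HPS}. Benjamini, H\"aggstr\"om, Peres and
Steif \cite{BHPS} introduced dynamical random walks and showed that
$\sum_{j\le n}X_j(t)$ is recurrent at all times. Hoffman \cite{Hof} showed that
the planar analogue has exceptional times of transience.

The only earlier proof of Theorem \ref{main} that we know is that of \cite{PR}.
Its lower bound estimates the probability that $Z(0)$ and $Z(t)$ both stay
positive. It cuts the paths into periods of parallel and mirrored motion,
introduces auxiliary walks, applies the FKG inequality period by period, and
reassembles the pieces. The rate $n^\alpha$ then comes from a theorem of Ritter
\cite{Rit}. Its upper bound combines sharp estimates on the influence of every
sign with \cite[Theorem 8.1]{SS}. We need none of these steps.

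We do keep the standard framework of \cite{SS,PR}: a second moment and an energy
estimate for the lower bound, and a covering for the upper bound. The observation
that the first disagreement between $X(0)$ and $X(t)$ produces the exponent $1/2$
is also from \cite{PR}. Our contribution is to weight each time by the height of
the walk, and to compute the resulting correlation with an explicit martingale.
The underlying devices are familiar. Martingale weights on exceptional times were
used for percolation by Hammond, Pete and Schramm \cite{HaPS}. Adding a bounded
corrector to obtain a martingale goes back to Gordin \cite{Gor}. Optional stopping
at a curved boundary is a classical technique; see \cite{DSW} and the work of
Novikov cited there.

The proof of Theorem \ref{critical} adapts the method of geometrically growing
blocks and random time changes that Fontes, Newman, Ravishankar and Schertzer
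\cite{FNRS} used for the dynamical discrete web.

\subsection{Layout of article}

Section \ref{sketch} explains the idea. Section \ref{outline} proves
Theorem \ref{main}, apart from one proposition and three lemmas, which are
established in Sections \ref{propsec} and \ref{lemsec}. Section \ref{critsec}
deals with Theorem \ref{critical}.

\subsection{Notation and preparatory results}

We drop the argument $t$ when $t=0$. Let $\F_n$ be generated by the processes
$X_1(\cdot),\dots,X_n(\cdot)$. For fixed $t$, the step $\xi_{n+1}(t)$ is a fair
sign independent of $\F_n$. Let
\[T(t)=\inf\{k\ge1:Z_k(t)\le0\}.\]
We have $\P(T>1)=1/2$ and
$\P(T>2m)=\P(T>2m+1)=\frac12\binom{2m}{m}4^{-m}\le\frac12(\pi m)^{-1/2}$ for
$m\ge1$ \cite[Chapter III]{Fel}. Hence
\begin{equation}\label{tail}
\P(T\ge x)\le x^{-1/2}\qquad\text{for all }x>0.
\end{equation}
We use three other textbook results.
\begin{itemize}
\item \emph{Hoeffding's inequality} \cite{Hoe}: $\P(Z_n\ge x)\le e^{-x^2/(2n)}$
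for $x>0$.
\item \emph{The energy method} \cite[Theorem 4.27]{MP}: for $\gamma>0$ write
$\Phi_\gamma(\nu)=\iint|t-s|^{-\gamma}\dd\nu(s)\dd\nu(t)$. If a Borel set $A$
carries a probability measure $\nu$ with $\Phi_\gamma(\nu)<\infty$, then
$\dim A\ge\gamma$.
\item \emph{The Hewitt--Savage law} \cite{HS}: an event determined by an i.i.d.\
sequence, and invariant under finite permutations of it, has probability $0$ or
$1$.
\end{itemize}

Both upper bounds rest on the following observation.

\begin{lem}\label{union}
Let $B\subset\{-1,1\}^n$ and let $J\subset[0,1]$ be a closed interval of length
$\ell$. Then
\[
\P\big(\exists t\in J:(X_1(t),\dots,X_n(t))\in B\big)
\le(1+n\ell)\,\P\big((X_1,\dots,X_n)\in B\big).
\]
\end{lem}

\begin{proof}
Condition on the clocks. If the first $n$ clocks ring $R$ times in total during
$J$, then the vector passes through at most $R+1$ successive states, each uniform
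on $\{-1,1\}^n$. Take a union bound and use $\E[R]=n\ell$.
\end{proof}

\section{Sketch proof}\label{sketch}

The first $n$ signs are updated about $n$ times during $[0,1]$, and each
configuration keeps the walk positive with probability about $n^{-1/2}$. So about
$n^{1/2}$ intervals of length $1/n$ should cover the exceptional times, which
suggests dimension $1/2$.

For the lower bound, we give a time $t$ weight $Z_n(t)$ if the walk has stayed
positive, and weight $0$ otherwise. The product of the weights at times $0$ and
$t$ is essentially $Z_k(0)Z_k(t)$, stopped when either factor reaches zero. This
product differs from a martingale by a term of size at most $1/t$. That term
changes only when the walks switch between parallel and mirrored motion, which
first happens after about $1/t$ steps. The walks survive that long with
probability about $t^{1/2}$. The correlation is therefore at most of order
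$t^{-1}\cdot t^{1/2}$, which is what the energy method requires.

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

\subsection{Lower bound on the dimension of $\Ecal_\alpha$}

For $n\ge1$ define
\[H_n(t)=Z_n(t)\ind_{\{T(t)>n\}}.\]
A positive walk cannot jump over $0$, so $H_{n+1}-H_n=\xi_{n+1}\ind_{\{T>n\}}$.
Thus $(H_n)_{n\ge1}$ is a non-negative martingale, with mean $\E[H_1]=1/2$. The
key estimate is the following.

\begin{prop}\label{twotime}
For all $n\ge1$ and $t\in(0,1]$, we have $\E[H_n(0)H_n(t)]\le4t^{-1/2}$.
\end{prop}

Imposing a rate of escape removes only part of the weight.

\begin{lem}\label{growth}
For each $\alpha\in(0,1/2)$ there is an integer $m\ge1$ such that
\[
\E\big[H_n\ind_{\{Z_k\ge k^\alpha\text{ for all }m\le k\le n\}}\big]\ge1/4
\qquad\text{for all }n\ge1.
\]
\end{lem}

Two routine lemmas turn these moment bounds into an almost sure statement.

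\begin{lem}\label{energy}
For each $n\ge1$, let $G_n(t)=g_n(X(t))$, where $g_n\ge0$ depends on finitely many
coordinates. Suppose that the sets $D_n=\{t\in[0,1]:G_n(t)>0\}$ decrease with
$n$, and that there are constants $c,C>0$ and $\theta\in(0,1)$ with
\[
\E[G_n(0)]\ge c\quad\text{and}\quad\E[G_n(0)G_n(t)]\le Ct^{-\theta}
\qquad\text{for all }n\ge1,\ t\in(0,1].
\]
Then for each $\gamma\in(0,1-\theta)$, we have $\dim\bigcap_nD_n\ge\gamma$ with
positive probability.
\end{lem}

\begin{lem}\label{zeroone}
For any $\alpha,\gamma>0$, we have $\P(\dim\Ecal_\alpha\ge\gamma)\in\{0,1\}$.
\end{lem}

\subsection{Upper bound on the dimension of $\Ecal_0$}\label{upper}

The set $\Ecal_0$ is the union over $m\ge1$ of
$A_m=\{t\in[0,1]:Z_k(t)>0\text{ for all }k\ge m\}$. Fix $m$ and let $n>m$.
Summing over the $m$ possible positions of the last zero before step $m$, and
using \eqref{tail},
\[
\P(Z_k>0\text{ for all }m\le k\le n)\le m\,\P(T>n-m)\le m(n-m)^{-1/2}.
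\]
Let $L_n$ count the intervals $[\frac{i-1}n,\frac in]$, $1\le i\le n$, that
contain a time $t$ with $Z_k(t)>0$ for all $m\le k\le n$. These intervals cover
$A_m$, and Lemma \ref{union} gives $\E[L_n]\le2nm(n-m)^{-1/2}$. By Fatou's lemma,
$\liminf_n n^{-1/2}L_n<\infty$ almost surely. So each $A_m$ has finite
$\frac12$-dimensional Hausdorff measure, and $\dim\Ecal_0\le1/2$ almost surely.

\subsection{No exceptional times for $\alpha>1/2$}\label{empty}

Choose $\beta\in(1/2,\alpha)$. By Lemma \ref{union} and Hoeffding's inequality,
\[
\P\big(\exists t\in[0,1]:Z_n(t)\ge n^\beta\big)\le(1+n)\exp(-n^{2\beta-1}/2).
\]
This is summable. By the Borel--Cantelli lemma, almost surely
$\sup_{t\in[0,1]}Z_n(t)<n^\beta$ for all large $n$, and then $\Ecal_\alpha$ is
empty.

\subsection{Completing the proof of Theorem \ref{main}}

Let $\alpha\in(0,1/2)$, take $m$ from Lemma \ref{growth}, and put
\[G_n(t)=H_n(t)\ind_{\{Z_k(t)\ge k^\alpha\text{ for all }m\le k\le n\}}.\]
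The sets $D_n$ decrease, and their intersection lies in $\Ecal_\alpha$. Since
$0\le G_n\le H_n$, Lemma \ref{growth} and Proposition \ref{twotime} allow us to
apply Lemma \ref{energy} with $\theta=1/2$. So for each $\gamma\in(0,1/2)$ we have
$\dim\Ecal_\alpha\ge\gamma$ with positive probability, and hence almost surely by
Lemma \ref{zeroone}.

Now $\Ecal_\alpha\subset\Ecal\subset\Ecal_0$, so Section \ref{upper} shows that
all three sets almost surely have dimension $1/2$. In particular $\Ecal$ is
non-empty. Section \ref{empty} covers $\alpha>1/2$. \qed

\section{Proof of Proposition \ref{twotime}: the correlation bound}\label{propsec}

Unprimed quantities refer to time $0$ and primed quantities to time $t$. Put
\[
\sigma_k=\xi_k\xi'_k,\qquad\rho=e^{-t},\qquad
\lambda=\frac{\rho}{1-\rho}\le\frac1t.
\]
The pair $(X_{k+1},X'_{k+1})$ is independent of $\F_k$. Its entries have mean $0$,
and their product has mean $\rho$. Therefore
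\begin{equation}\label{drift}
\E[\sigma_{k+1}\mid\F_k]=\rho\sigma_k\qquad\text{and}\qquad
\E[Z_{k+1}Z'_{k+1}\mid\F_k]=Z_kZ'_k+\rho\sigma_k.
\end{equation}
As $\rho+\lambda\rho=\lambda$, it follows that
\[Z_kZ'_k+\lambda\sigma_k,\qquad k\ge0,\]
is a martingale, started from $\lambda$. Stopping it at the bounded time
$\tau=n\wedge T\wedge T'$ gives
\begin{equation}\label{identity}
\E[Z_\tau Z'_\tau]=\lambda\,\E[1-\sigma_\tau]=2\lambda\,\P(\sigma_\tau=-1).
\end{equation}

Let $I=\inf\{j:X_j\ne X'_j\}$. If $\sigma_\tau=-1$, then $I\le\tau\le T$. By
symmetry each product $X_jX'_j$ is independent of $X_j$, so $I$ is independent of
$T$. Also $\P(I\le k)\le k(1-\rho)/2\le kt/2$. By \eqref{tail},
\begin{equation}\label{switch}
\P(\sigma_\tau=-1)\le\E\Big[1\wedge\frac{tT}2\Big]
=\int_0^1\P\Big(T>\frac{2u}t\Big)\dd u
\le\int_0^1\sqrt{\frac t{2u}}\dd u=\sqrt{2t}.
\end{equation}

Finally, $H_nH'_n\le1+Z_\tau Z'_\tau$. Indeed, if $T\wedge T'>n$ then
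$H_nH'_n=Z_\tau Z'_\tau$. Otherwise $H_nH'_n=0$, and either $\tau=1$, so that
$Z_\tau Z'_\tau=\pm1$, or one of the walks is at $0$ at step $\tau$. Thus
\eqref{identity} and \eqref{switch} yield
\[\E[H_nH'_n]\le1+\frac2t\sqrt{2t}\le4t^{-1/2}.\tag*{\qed}\]

\section{Proofs of Lemmas \ref{growth}, \ref{energy} and \ref{zeroone}}\label{lemsec}

\begin{proof}[Proof of Lemma \ref{growth}]
By \eqref{tail} we have $\E[T^\alpha]<\infty$, so we can choose $m$ with
$\E[T^\alpha\ind_{\{T>m\}}]\le1/4$. Let $S=\inf\{k\ge m:Z_k<k^\alpha\}$. On
$\{S\le n\}$, the value $H_S$ is zero unless $T>S\ge m$, in which case
$H_S<S^\alpha<T^\alpha$. By optional stopping,
\[
\E[H_n\ind_{\{S\le n\}}]=\E[H_S\ind_{\{S\le n\}}]
\le\E[T^\alpha\ind_{\{T>m\}}]\le1/4.
\]
Subtract this from $\E[H_n]=1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\mu_n$ be the measure on $[0,1]$ with density $G_n$, and let $|\mu_n|$ be its
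mass. By stationarity and Fubini's theorem,
\[
\E|\mu_n|\ge c\qquad\text{and}\qquad
\E[\Phi_\gamma(\mu_n)]\le C\int_0^1\!\!\int_0^1|t-s|^{-\gamma-\theta}\dd s\dd t
=:C'<\infty.
\]
Put $R_n=|\mu_n|^2/\Phi_\gamma(\mu_n)\in[0,1]$, with $R_n=0$ if $\mu_n=0$. The
Cauchy--Schwarz inequality gives $c^2\le C'\,\E[R_n]$. By Fatou's lemma applied to
$1-R_n$, the event $\{\limsup_nR_n>0\}$ has positive probability.

On this event, some subsequence of the probability measures $\mu_n/|\mu_n|$ has
bounded energies $1/R_n$ and converges weakly to a probability measure $\nu$.
Truncating the kernel $|t-s|^{-\gamma}$ and passing to the limit shows that
$\Phi_\gamma(\nu)<\infty$. In particular $\nu$ has no atoms. Since the sets $D_n$
decrease, $\nu$ is carried by the closure of each of them. But $D_n$ is a finite
union of intervals, so its closure adds only finitely many points. Hence
$\nu(\bigcap_nD_n)=1$, and the energy method applies.
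\end{proof}

\begin{proof}[Proof of Lemma \ref{zeroone}]
Permuting the first $r$ of the i.i.d.\ processes $X_j(\cdot)$ leaves $\xi_k(t)$
unchanged for all $k\ge r$ and all $t$. It therefore changes each $Z_n(t)$ by at
most $2r$. As $\alpha>0$, the set $\Ecal_\alpha$ is unchanged, and the
Hewitt--Savage law gives the result.\footnote{To see that $\dim\Ecal_\alpha$ is
measurable, let $D_{m,n}$ be the closure of
$\{t\in[0,1]:Z_k(t)\ge k^\alpha/m\text{ for all }m\le k\le n\}$. Then
$\Ecal_\alpha$ differs from $\bigcup_m\bigcap_{n\ge m}D_{m,n}$ by a countable set.
By compactness, $\bigcap_{n}D_{m,n}$ has zero $s$-dimensional Hausdorff measure if
and only if, for each rational $\varepsilon>0$, some $D_{m,n}$ is covered by
finitely many rational open intervals $J_i$ with $\sum_i|J_i|^s<\varepsilon$.}
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{critical}: the case $\alpha=1/2$}\label{critsec}

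We apply Lemma \ref{energy} with different weights, following the scheme of
\cite{FNRS}. Given a block of steps $m+1,\dots,m+n$, let $w(t)\in C[0,1]$ be the
linear interpolation of $k/n\mapsto n^{-1/2}(Z_{m+k}(t)-Z_m(t))$, $0\le k\le n$.

\begin{lem}\label{decor}
Let $F:C[0,1]\to[0,1]$ be Lipschitz for the supremum norm. There is a constant
$C$, depending only on $F$, such that for every block and every $t\in[1/n,1]$,
\[
\E\big[F(w(0))F(w(t))\bigm|\F_m\big]\le\E[F(w(0))]^2+C(nt)^{-1/8}.
\]
\end{lem}

\begin{proof}
We work conditionally on $\F_m$, with $\sigma$ and $\rho$ as in
Section \ref{propsec}, and write $\lesssim$ for inequality up to an absolute
constant. Let $a_k=\#\{1\le i\le k:\sigma_{m+i}=1\}$. The steps $\xi_{m+i}(0)$ are
i.i.d.\ fair signs independent of $\sigma$. Separating parallel from mirrored
steps as in \cite{PR}, we can therefore realise the increments of $Z(0)$ and
$Z(t)$ after step $m$ as
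\[U_{a_k}+V_{k-a_k}\qquad\text{and}\qquad U_{a_k}-V_{k-a_k},\]
where $U$ and $V$ are simple symmetric random walks, independent of each other
and of $(a_k)$. Let $b_k$ be the analogue of $a_k$ for a further independent
sequence of fair signs. Replacing $a_k$ by $b_k$ above produces two
\emph{independent} simple symmetric random walks. This replacement moves each
path by at most $\omega_U(h)+\omega_V(h)$, where
\[
h=\max_{k\le n}|a_k-b_k|,\qquad
\omega_U(r)=\max\{|U_i-U_j|:i,j\le n,\ |i-j|\le r\}.
\]
It thus suffices to show that $\E[\omega_U(h)+\omega_V(h)]\lesssim
n^{1/2}(nt)^{-1/8}$.

We have
\[
(1-\rho)(2a_k-k)=\sum_{i=m+1}^{m+k}(\sigma_i-\rho\sigma_{i-1})
+\rho(\sigma_m-\sigma_{m+k}).
\]
By \eqref{drift}, the sum is a martingale whose increments have variance
$1-\rho^2\le2t$. Apply Doob's $L^2$ inequality to it and to $2b_k-k$. Since
$1-\rho\ge t/2$ and $nt\ge1$, we get $\E[h]\lesssim\sqrt{n/t}$.

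For an integer $1\le r\le n$, any pair $i,j\le n$ with $|i-j|\le r$ lies in an
interval $[lr,(l+2)r]$ with $l$ an integer in $[0,n/r]$. Doob's $L^4$ inequality
on each such interval gives $\E[\omega_U(r)^4]\lesssim(n/r)r^2=nr$. As $h$ is
independent of $U$, Jensen's inequality gives
$\E[\omega_U(h)]\lesssim(n\E[h])^{1/4}\lesssim n^{1/2}(nt)^{-1/8}$. The same
holds for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
The upper bound follows from $\Ecal_{1/2}\subset\Ecal_0$. For the lower bound, fix
an integer $K\ge4$, let $\delta=K^{-1/2}/2$ and $\phi(x)=0\vee(x\wedge1)$, and set
\[F(w)=\phi\big(2+2\delta^{-1}\min w\big)\,\phi\big(w(1)-1\big).\]
Split the steps into consecutive blocks of lengths $K,K^2,K^3,\dots$. Let $F_j(t)$
be the value of $F(w(t))$ for the $j$th block, and let $q_j=\E[F_j(0)]$.
Considering the path that only steps upwards shows that $q_j>0$. By Donsker's
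theorem and the reflection principle, with $W$ a standard Brownian motion on
$[0,1]$,
\[
\lim_{j\to\infty}q_j=\E[F(W)]\ge\P(\min W\ge-\delta/2,\ W_1\ge2)
=\P(2\le W_1\le2+\delta)\ge2c_0K^{-1/2}
\]
for an absolute constant $c_0\in(0,1)$.

Define $G_n(t)=\prod_{j\le n}F_j(t)/q_j$. The sets $D_n$ decrease, and
$\E[G_n(0)]=1$ by independence of the blocks. Suppose that $t\in\bigcap_nD_n$.
Then for every $j$ the walk gains more than $K^{j/2}$ over block $j$. So for
$j\ge2$, throughout block $j$ it stays above
$K^{(j-1)/2}-\delta K^{j/2}=\delta K^{j/2}$. This block ends before step $2K^j$,
so $t\in\Ecal_{1/2}$.

To bound the correlation, condition on the blocks in turn. Use $F_j(t)\le1$ when
$K^jt<1$, and Lemma \ref{decor} otherwise. This gives
\[
\E[G_n(0)G_n(t)]\le\prod_{j:\,K^jt<1}\frac1{q_j}\
\prod_{j:\,K^jt\ge1}\Big(1+\frac{C}{q_j^2}(K^jt)^{-1/8}\Big).
\]
The second product is bounded uniformly in $t$, because $\inf_jq_j>0$. The first
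has at most $\log(1/t)/\log K$ factors, and $1/q_j\le K^{1/2}/c_0$ for all but
finitely many $j$. Hence, for a constant $C_K$,
\[
\E[G_n(0)G_n(t)]\le C_Kt^{-\theta},\qquad
\theta=\frac12+\frac{\log(1/c_0)}{\log K}.
\]
For large $K$, Lemmas \ref{energy} and \ref{zeroone} give
$\dim\Ecal_{1/2}\ge1-\theta$ almost surely. Now let $K\to\infty$.
\end{proof}

\end{document}
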